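\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{The slope of weak approximation over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

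\begin{abstract}
We prove weak approximation at all places for separably rationally connected
varieties over function fields of curves, with a height bound whose slope in
the order of approximation is given by rational curves on the geometric
generic fiber. In characteristic zero, no smaller slope depending only on this
fiber is possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field, $B$ a smooth projective connected
curve over $k$, and $X$ a projective variety over $F=k(B)$. Weak approximation
asks for rational points of $X$ close to finitely many given local points. How
large must these rational points be? On projective space over $k(t)$, every
formal section agrees modulo $t^N$ with a section of degree at most $N-1$, and
this cannot be improved. We look for the corresponding bound on rationally
connected varieties.

Our starting point is a theorem of Hassett and Tschinkel:

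\begin{theo}[\cite{HT}]
A smooth proper rationally connected variety over the function field of a
complex curve satisfies weak approximation at places of good reduction.
\end{theo}

They conjectured that the same holds at all places. Subsequent results include:
\begin{itemize}
\item approximation of local points that are $R$-equivalent to a rational
point, by Roth and Starr \cite{RS};
\item the conjecture for isotrivial families \cite{TZ} and for cubic
hypersurfaces \cite{Ti};
\item the conjecture over $\mathbb C$, by analytic methods, in work of Wu
\cite{Wu} building on Du, Guo and Xie \cite{DGX} (Wu also mentions a preprint
of Liu);
\item a proof for separably rationally connected varieties in every
characteristic, announced by Starr and Tian (see \cite{XX}).
\end{itemize}
Wu bounds degrees in terms of an analytic error, the jets being fixed, and
reports a linear effective bound over $\mathbb C$ from a companion paper.
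We know of no earlier work that identifies the best slope.

\begin{defi}\label{defi:order}
Let $Y$ be a smooth projective variety over an algebraically closed field and
$L$ an ample line bundle on $Y$. A morphism $f:\bP^1\to Y$ is a
\emph{curve of order $m\ge1$ at $y$} if it is constant, equal to $y$, on the
subscheme $m[0]$, and $f^*T_Y\otimes\cO(-m)$ is globally generated.

A real number $c$ is \emph{admissible} if at every point of $Y$ there is a
curve $f$ of some order $m$ with $\deg f^*L\le cm$. We write $\lambda(Y,L)$
for the infimum of the admissible numbers.
\end{defi}

Curves of order one are very free curves, so $\lambda(Y,L)$ is finite exactly
when $Y$ is separably rationally connected. Similar ratios of degree to
multiplicity occur in McKinnon's conjecture on approximating rational points
\cite{McK}.

\begin{theo}\label{theo:main}
Let $X$ be a smooth projective separably rationally connected variety of
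positive dimension over $F$. Let $\cX\to B$ be a flat projective model, and
$\cL$ a line bundle on $\cX$ whose restriction $L$ to $X$ is ample. Let $c$ be
admissible for $(X_{\bar F},L)$, for example any $c>\lambda(X_{\bar F},L)$.

There is a constant $C$ with the following property. For every finite set
$S\subset B$, all formal sections $x_b$ of $\cX$ at the points $b\in S$, and
all integers $N_b\ge0$, there is a section $\sigma:B\to\cX$ which agrees with
$x_b$ modulo $\mathfrak m_b^{N_b}$ for each $b\in S$ and satisfies
$$
\deg\sigma^*\cL\ \le\ c\sum_{b\in S}N_b+C(1+\#S).
$$
\end{theo}

There is no restriction on the characteristic or on the fibers over $S$. The
slope $c$ does not depend on the genus of $B$, the monodromy, or the singular
fibers. The curves that define it need only exist over $\bar F$.

For a place $b$, let $H_b(N)$ be the least $H$ such that every formal section
at $b$ agrees modulo $\mathfrak m_b^N$ with a section of degree at most $H$.
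The next result shows that in characteristic zero the slope is optimal for
every polarized fiber.

\begin{theo}\label{theo:sharp}
Suppose that $k$ has characteristic zero. Let $Y$ be a smooth projective
rationally connected $k$-variety of positive dimension, with an ample line
bundle $L$. For the family $Y\times\bP^1\to\bP^1$,
$$
\lambda(Y,L)(N-1)\ \le\ H_b(N)\ \le\ \lambda(Y,L)N+o(N).
$$
\end{theo}

The bound is also attained by families with varying moduli:

\begin{theo}\label{theo:cubic}
Suppose that $k$ has characteristic zero. Let $X$ be a smooth cubic
hypersurface of dimension $n\ge2$ over $F$, let $L=\cO(1)$, and let $b$ be any
place.
\begin{enumerate}
\item We have $H_b(N)\le3N+O(1)$. If $X$ has an $F$-rational Eckardt point
then $H_b(N)=3N+O(1)$.
\item If $n\ge3$ and $X_{\bar F}$ has no Eckardt point then $H_b(N)=2N+O(1)$.
\end{enumerate}
\end{theo}

We do not determine the growth of $H_b(N)$ for every individual nonconstant
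family, and our constant $C$ is not explicit. We make no claim of priority for
the existence part of Theorem~\ref{theo:main}. We need it in all
characteristics, so we include a short algebraic proof in
Section~\ref{sect:qual}.

\section{Basic properties of heights and models}

From now on $X$ is as in Theorem~\ref{theo:main} and $n=\dim X$. For $b\in B$
we write $\cO_b=k[[t]]$ for the completed local ring and $F_b$ for its
fraction field. We identify rational points with sections, and points of
$X(F_b)$ with formal sections.

\subsection{Heights and distances}\label{sect:heights}

Changing $(\cX,\cL)$, with $(X,L)$ fixed, changes the degree of a section by a
bounded amount. It changes the order to which two formal sections at $b$ agree
by a bounded amount, which is zero for almost all $b$ \cite{Si}. Thus
Theorem~\ref{theo:main} is independent of the model. It is also unaffected by
taking a power of $L$.

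We therefore assume that $X\subset\bP^r_F$, that $\cX$ is its closure in
$\bP^r\times B$, and that $\cL=\cO(1)$. Let $K/k$ be a field extension. The
height $h(x)$ of $x\in X(K(B))$ is the degree of the morphism $B_K\to\bP^r$.
Two points of $\bP^r(K((t)))$, written with primitive coordinate vectors,
agree to order
$$
v(x,y)=\min_{\alpha,\beta}\ord_t(x_\alpha y_\beta-x_\beta y_\alpha).
$$
A vector with entries in an $\cO_b$-algebra \emph{lies on $X$} if it satisfies
all homogeneous equations of $X_{F_b}$ with coefficients in $\cO_b$.

\begin{lemm}\label{lemm:const}
Fix $H$, a finite set $S$, points $x_b\in X(F_b)$ and integers $N_b$. If the
conditions $h(x)\le H$ and $v(x,x_b)\ge N_b$ for $b\in S$ have a solution in
$X(K(B))$, then they have one in $X(F)$.
\end{lemm}

\begin{proof}
They define a closed subscheme of the scheme of morphisms $B\to\bP^r$ of
degree at most $H$. It is nonempty and of finite type over $k$.
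\end{proof}

\subsection{Smooth models and iterated blowups}

A \emph{smooth model} is a smooth quasi-projective $B$-scheme with generic
fiber $X$. It is proper over a dense open subset of $B$. We denote its
relative tangent bundle by $T$.

By N\'eron's smoothening \cite[3.1 and 3.6]{BLR}, there is a smooth model
$\cU$, with a morphism $\cU\to\cX$ extending the identity of $X$, such that
$$
\cU(\cO_b)=X(F_b)\quad\text{for all }b.
$$
We fix one. Every rational point is then a section of $\cU$.

Given $x\in\cU(\cO_b)$, blow up the point where $x$ meets the fiber and delete
the proper transform of that fiber. Doing this $N$ times gives the
\emph{$N$-fold dilatation along $x$}, an open subset of the iterated blowup of
\cite{HT}. It replaces local coordinates $y$ along $x$ by $y/t^N$. It is again
a smooth model, and its relative tangent bundle is the pullback of $T(-Nb)$.
A $B$-morphism from a flat $B$-scheme to $\cU$ lifts to it exactly when it
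agrees with $x$ modulo $t^N$. The same construction applies to any smooth
scheme over a curve, at a rational point of the curve.

\section{Rationally connected varieties}

\subsection{Standard results}\label{sect:standard}

The following hold in every characteristic.
\begin{itemize}
\item[(1)] $X(F)\ne\emptyset$ \cite{GHS}, \cite{dJS}.
\item[(2)] Any two geometric points of $X$, distinct or not, are the values at
$0$ and $1$ of a very free curve \cite[IV.3.9]{Ko}.
\item[(3)] Let $\sigma$ be a section of a smooth model and $D$ an effective
divisor on $B$. There is a section $\sigma'$ with $\sigma'|_D=\sigma|_D$ and
$H^1(B,\sigma'^*T(-D))=0$. This is the smoothing of combs with many very free
teeth \cite[II.7.9--7.10, IV.6.10]{Ko}, applied to the dilatation along
$\sigma$ determined by $D$.
\item[(4)] Let $W$ be a flat projective family of curves, $D\subset W$ a
relative effective Cartier divisor, and $V\to W$ a smooth quasi-projective
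morphism with a section over $D$. Consider the scheme of sections of $V$ over
the fibers of $W$ that extend the given one. It is smooth over the base of the
family at each $\varphi$ with $H^1(\varphi^*T_{V/W}(-D))=0$
(cf.\ \cite[II.1.7]{Ko}).
\end{itemize}

\subsection{Curves of order $m$}\label{sect:order}

We use the coordinate $z=Z_0/Z_1$ on $\bP^1$. Let $M_{m,d}$ be the $F$-scheme
of curves of order $m$ and degree $d$ on $X$, at a variable point. The
positivity condition in Definition~\ref{defi:order} says that
$$
H^1(\bP^1,f^*T_X(-m[0]-[1]))=0.
$$
By Property (4), evaluation at $0$ and $1$ is a smooth morphism
$$
\ev=(\ev_0,\ev_1):M_{m,d}\to X\times X .
$$
Thus $c$ is admissible if and only if the open sets $\ev_0(M_{m,d})$ with
$d\le cm$ cover $X$. This condition is insensitive to field extensions.

These schemes are also defined over the open subset of $B$ where $\cX$ is
smooth, and $\ev$ remains smooth there. If $c$ is admissible, finitely many of
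the open sets cover $X$. By properness, the same finitely many cover the
fibers $\cX_b$ for almost all $b$. Likewise, Property (2) gives an integer
$d_1$ such that, for almost all $b$, any two points of $\cX_b$ are joined by a
very free curve of degree at most $d_1$.

We first descend curves to $F_b$ without changing the ratio of degree to
order. As in Koll\'ar \cite{Ko99}, we glue conjugate curves. The gluing has to
be arranged so that their orders add.

\begin{lemm}\label{lemm:descent}
Let $E=F_b$ and $x\in X(E)$. Suppose there is a curve of order $m$ and degree
$d$ at $x$ over $\bar E$. Then for some $e\ge1$ there is a curve of order $em$
and degree $ed$ at $x$ defined over $E$.
\end{lemm}

\begin{proof}
Let $\cY\to\bP^1_E$ be the $m$-fold dilatation of $X_E\times\bP^1$ along the
constant section $x$ at $0$, with relative tangent bundle $T$. Curves of order
$m$ at $x$ are the sections of $\cY$ along which $T$ is globally generated.
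Evaluation at $0$ maps those of degree $d$ smoothly onto a nonempty open
subset of $\cY_0\simeq\bA^n_E$. Choose an $E$-point $\xi$ of this subset. The
fiber over $\xi$ is smooth, so it has a point $f$ over a finite separable
extension $E'=E[w]/(Q)$. Put $e=\deg Q$.

Let $W$ be the blowup of $\bP^1_w\times\bA^1_\epsilon$ along $Q=\epsilon=0$.
The function
$$
u=\epsilon/Q(w)
$$
defines a morphism $W\to\bP^1$. The fiber $W_0$ is a comb. Its handle is
contracted by $u$ to $0$, and the union of its teeth is identified by $u$ with
$\bP^1_{E'}$. Lift $u|_{W_0}$ to $\varphi:W_0\to\cY$, using $\xi$ on the
handle and $f$ on the teeth. The bundle $\varphi^*T$ is trivial on the handle
and globally generated on the teeth. Hence
$$
H^1(W_0,\varphi^*T(-[\infty]))=0,
$$
where $\infty$ is the point $w=\infty$ of the handle.

The lifts of $u|_{W_\epsilon}$ satisfying this vanishing form a scheme smooth
over $\bA^1$. Since $E$ is complete, it has an $E$-point with $\epsilon\ne0$.
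On that fiber $u^*[0]=e[\infty]$. The resulting map $g:\bP^1\to X_E$ therefore
equals $x$ on $em[\infty]$, and $H^1(g^*T_X(-em-1))=0$. Its degree is that of
the comb, namely $ed$. It remains to move $\infty$ to $0$.
\end{proof}

\subsection{Uniform families}

The space $X(F_b)$ is not compact, so uniformity in the local point needs an
argument. Write $\eta=(\eta_1,\ldots,\eta_n)$.

\begin{prop}\label{prop:uniform}
Assume that $k$ is uncountable and $c$ is admissible. There are an integer
$d_0$ and integers $\nu_b\ge0$, zero for almost all $b$, with the following
property. For each $b$ and each $x\in X(F_b)$ there exist $m\ge1$, a point
$x'\in X(F_b)$, and a vector $\Phi$ of $r+1$ forms in $Z_0,Z_1$ of degree
$d\le\min(cm,d_0)$, with coefficients in $\cO_b[[\eta]]$, such that:
\begin{itemize}
\item[(a)] $\Phi$ lies on $X$;
\item[(b)] each $x_\alpha\Phi_\beta-x_\beta\Phi_\alpha$ is divisible by $Z_0^m$;
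\item[(c)] the ideal generated by the entries of $\Phi(0,1)$ contains
$t^{\nu_b}$, and so does the ideal generated by the entries of $\Phi(1,1)$;
\item[(d)] in formal coordinates $y$ on $\cU$ along $x'$, the point
$[\Phi(1,1)]$ is given by $y=t^{\nu_b}\eta$.
\end{itemize}
\end{prop}

\begin{proof}
For almost all $b$ we have $\cU=\cX$ near $b$, and a fixed finite collection
of the schemes $M_{m,d}$ with $d\le cm$ covers $\cX_b$. By Hensel's lemma, $x$
lifts to an $\cO_b$-point $f$ of one of them. Put $x'=f(1)$. Since $\ev$ is
smooth, $f$ extends to an $\cO_b[[\eta]]$-point with $\ev_0=x$ and with
$\ev_1$ given by $y=\eta$. This yields $\Phi$, with $\nu_b=0$.

Now fix one of the remaining places. A \emph{chart} is a smooth affine
$\cO_b$-scheme $\cM$ of finite type such that:
\begin{itemize}
\item its generic fiber is open in some $(M_{m,d})_{F_b}$ with $d\le cm$;
\item $\ev$ extends to $\cM\to\cU\times_B\cU$;
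\item the universal curve is given by forms with coefficients in $\cO(\cM)$
that have no common zero over the generic fiber.
\end{itemize}

Countably many charts suffice to contain every $F_b$-point of these $M_{m,d}$
as an $\cO_b$-point. Indeed, cover $(\cU\times_B\cU)_{\cO_b}$ by finitely many
affine open sets $V$. Cover each $\ev^{-1}(V_{F_b})\subset(M_{m,d})_{F_b}$ by
finitely many affine open sets on which the universal curve is given by forms.
If $g_1,\ldots,g_l$ generate the coordinate ring of such a set, take the
$\cO(V)$-subalgebras generated by $t^ag_1,\ldots,t^ag_l$, for $a\ge0$.
Finally, smoothen their spectra, cover the results by finitely many affine
open sets, and clear denominators in the forms.

Fix a chart $\cM$. The cokernel of the differential of $\ev$ is killed by some
$t^\kappa$. Take formal coordinates along any $f\in\cM(\cO_b)$ and along its
image. Then $\ev$ has the form $w\mapsto Jw+Q(w)$, where $Q$ has order at
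least two and $JJ'=t^\kappa I$ for some matrix $J'$ over $\cO_b$. The
substitution $w=t^\kappa J'\theta$ turns the equation
$$
Jw+Q(w)=t^{2\kappa}\zeta
$$
into $\theta+Q'(\theta)=\zeta$, where $Q'$ has coefficients in $\cO_b$ and
order at least two. So the equation has a solution $w(\zeta)$ over
$\cO_b[[\zeta]]$, without constant term. Here $\kappa$ does not depend on $f$.
We draw two conclusions.

First, choose $\nu\ge2\kappa$ so large that (c) holds over $\cO(\cM)$.
Substituting $\zeta=(0,t^{\nu-2\kappa}\eta)$ proves the assertion, with
$\nu_b=\nu$, for every $x\in\ev_0(\cM(\cO_b))$. Any larger $\nu$ works too.

Second, membership in $\ev_0(\cM(\cO_b))$ depends only on the reduction of $x$
modulo $t^{2\kappa+1}$. By Hensel's lemma and Chevalley's theorem, this set is
a \emph{cylinder}: the preimage of a constructible subset of a jet variety
$\cU(\cO_b/t^i)$.

By Lemma~\ref{lemm:descent}, our countably many cylinders cover $\cU(\cO_b)$.
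It remains to see that finitely many of them do. Otherwise there would be a
decreasing sequence of nonempty cylinders with empty intersection. Their
images in $\cU(\cO_b/t)$ are nonempty constructible sets, and these have a
common point because $k$ is uncountable. Repeat the argument in the fiber of
$\cU(\cO_b/t^2)$ over this point, and so on. The limit lies in every cylinder
of the sequence, a contradiction.
\end{proof}

We can now outline the proof of Theorem~\ref{theo:main}. We approximate $x'$
to a fixed order by a section of bounded height. We then deform this section
so that near $b$ it has the form
$$
[\Phi(t^j,t^j+\rho)],
$$
where $\rho$ is the deformation parameter. For $\rho\ne0$ this agrees with $x$
to order about $jm$, and the height increases by about $jd$. As with sprays in
Oka theory, $\eta$ is allowed to depend on $t$. This makes the obstruction
group independent of $j$, so the same initial section serves for all $j$.

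\section{Deformation theory}

Put $R=k[[\rho]]$ and $K=k((\rho))$. We regard $k[[\rho,t]]$ as a subring of
$K[[t]]$.

\subsection{Patches}

\begin{defi}
A \emph{patch} for $\sigma\in X(F_b)$ is a vector
$P\in\cO_b[[\rho,\eta]]^{r+1}$ lying on $X$ such that:
\begin{itemize}
\item $P|_{\rho=\eta=0}$ is $t^e$ times a primitive coordinate vector of
$\sigma$;
\item the derivatives of $[P]$ with respect to the $\eta_i$, at $\rho=\eta=0$,
form an $F_b$-basis of $T_\sigma X$.
\end{itemize}
We call $e$ the \emph{weight} of $P$. The $\cO_b$-span of these derivatives is
its \emph{lattice}.
\end{defi}

\begin{prop}\label{prop:patch}
Let $\sigma\in X(F)$ and let $S\subset B$ be finite and nonempty. For each
$b\in S$ let $P_b$ be a patch for $\sigma$, with weight $e_b$ and lattice
$\Lambda_b$. Let $\cE$ be the vector bundle equal to $\sigma^*T$ away from $S$
whose completed stalk at $b\in S$ is $\Lambda_b$. Assume that $H^1(B,\cE)=0$.

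Then there are $\tau\in X(K(B))$ and $\mu_b\in\rho\,\cO_b[[\rho]]^n$ such that
$\tau=[P_b(\mu_b)]$ in $X(K((t)))$ for each $b\in S$, and
$$
h(\tau)\le h(\sigma)+\sum_{b\in S}e_b.
$$
\end{prop}

\begin{proof}
Put $R_i=R/\rho^i$. We construct compatible sections $\sigma_i$ of $\cU$ over
$(B\setminus S)_{R_i}$, together with $\mu_b$ modulo $\rho^i$, such that
\begin{equation}\label{eq:match}
\sigma_i=[P_b(\mu_b)]\quad\text{in }X(F_b[\rho]/\rho^i).
\end{equation}
The right side makes sense, since $P_b(\mu_b)$ is nonzero modulo $\rho$. For
$i=1$ take $\sigma_1=\sigma$ and $\mu_b=0$.

Given a solution modulo $\rho^i$, lift $\sigma_i$ and the $\mu_b$ arbitrarily
modulo $\rho^{i+1}$. This is possible because $B\setminus S$ is affine and
$\cU$ is smooth. The two sides of \eqref{eq:match} then differ by $\rho^i$
times an element of $\cE\otimes F_b$. The lift of $\sigma_i$ can be changed by
any element of $H^0(B\setminus S,\cE)$. Adding elements of $\rho^i\cO_b^n$ to
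$\mu_b$ changes the right side by arbitrary elements of $\Lambda_b$. The
cokernel of
$$
H^0(B\setminus S,\cE)\oplus\bigoplus_{b\in S}\Lambda_b\longrightarrow
\bigoplus_{b\in S}\cE\otimes F_b
$$
is $H^1(B,\cE)=0$. So the differences can be removed and the induction
continues.

Consider $\sigma_i^*\cO(1)$ with its $r+1$ coordinate sections, and the
trivial bundle on $\Spec\cO_b[\rho]/\rho^i$ with the sections $P_b(\mu_b)$. By
\eqref{eq:match} these are uniquely isomorphic after inverting $t$. They glue
to a line bundle with $r+1$ sections on $B_{R_i}$, compatibly in $i$.
Grothendieck's existence theorem gives a line bundle $\cN$ with $r+1$ sections
on $B_R$. On the closed fiber,
$$
\cN\simeq\sigma^*\cO(1)\otimes\cO_B\Big(\sum e_bb\Big).
$$
The sections satisfy the equations of $X$ modulo every power of $\rho$, hence
exactly. They define $\tau\in X(K(B))$ of height at most $\deg\cN$. In the
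completed local ring $k[[\rho,t]]$ of $B_R$ at $b$ they are given by
$P_b(\mu_b)$.
\end{proof}

The following consequence is essentially the theorem of Roth and Starr
\cite{RS}. It gives no control of the height.

\begin{coro}\label{coro:RS}
Let $\sigma\in X(F)$, let $S$ be finite and nonempty, let $x_b\in X(F_b)$ for
$b\in S$, and let $N\ge1$. Suppose that for each $b\in S$ there is a vector
$p\in k[[\rho,t]]^{r+1}$ lying on $X$, such that $p|_{\rho=0}$ is nonzero and
represents $\sigma$, and $v([p],x_b)\ge N$ over $K((t))$. Then there is
$x\in X(F)$ with $v(x,x_b)\ge N$ for all $b\in S$.
\end{coro}

\begin{proof}
We extend $p$ to a patch by Tougeron's form of Newton's method. The affine
cone over $X_{F_b}$ is smooth of dimension $n+1$ at $p_0=p|_{\rho=0}$. Choose
a system $G$ of $r-n$ of its equations, with coefficients in $\cO_b$, and
divide the coordinates as $(u_0,\ldots,u_n;w)$, so that the determinant
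$\delta$ of $J=(\partial G/\partial w)(p)$ is nonzero modulo $\rho$. Near
$p_0$ the cone is defined by $G$ and has \'etale coordinates $u_i$. The Euler
vector $p_0$ is a nonzero tangent vector, so we may assume $u_0(p_0)\ne0$.

Fix $a>N+\ord_tp$ and set
$$
P=p+\big(\delta^2t^a(0,\eta)\,;\ \delta t^a\theta\big).
$$
Taylor's formula gives
$$
G(P)=\delta t^aJ\theta+\delta^2t^aG_1(\eta,\theta)
=\delta t^aJ\big(\theta+\operatorname{adj}(J)\,G_1(\eta,\theta)\big),
$$
where the entries of $G_1$ are polynomials over $k[[\rho,t]]$ in the ideal
$(\eta)+(\theta)^2$. The expression in parentheses vanishes for a unique power
series $\theta(\eta)$ without constant term. The resulting $P$ maps the
integral scheme $\Spec\cO_b[[\rho,\eta]][1/t]$ to $\{G=0\}$, and the image
contains $p_0$. Hence $P$ lies on $X$. It is a patch for $\sigma$ because
$u_0(p_0)\ne0$.

By the inverse function theorem, $\eta\mapsto[P|_{\rho=0}]$ identifies a
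neighborhood of $0$ in $t\cO_b^n$ with a neighborhood of $\sigma$ in $X(F_b)$.
So for large $\nu$ the following holds at each $b\in S$. If $\sigma'$ agrees
with $\sigma$ modulo $t^\nu$, then some translate $P(\eta+\eta_0)$ with
$\eta_0\in t\cO_b^n$ is a patch for $\sigma'$, and its lattice contains
$t^\nu\sigma'^*T$.

Property (3) gives such a section $\sigma'$ with $H^1(\sigma'^*T(-\nu S))=0$.
Thus Proposition~\ref{prop:patch} applies to $\sigma'$. Since $P\equiv p$
modulo $t^a$, the point $\tau$ it produces satisfies $v(\tau,[p])\ge N$. We
conclude by Lemma~\ref{lemm:const}.
\end{proof}

\subsection{Approximation without a height bound}\label{sect:qual}

We first approximate on a ramified cover of $B$. We then degenerate the cover,
following the strategy of \cite{GHS} and \cite{dJS}. Related local-to-global
deformations appear in \cite{XX} and, according to that paper, in the work of
Starr and Tian.

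\begin{theo}\label{theo:qual}
For every finite set $S$, the set $X(F)$ is dense in $\prod_{b\in S}X(F_b)$.
\end{theo}

\begin{proof}
Enlarge $S$ so that it is nonempty and $\cU$ is proper over $B\setminus S$.
Fix points $x_b$, an order $N$, and some $\sigma\in X(F)$. Let $\cV$ be the
$N$-fold dilatation of $\cU$ along all the $x_b$.

The very free curves $f$ with $f(0)=x_b$ and $f(1)=\sigma$ form a nonempty
smooth $F_b$-scheme. One of them is therefore defined over a finite separable
extension $E_b$. By Krasner's lemma and approximation in $F$, there is a monic
separable $g\in F[w]$, of some degree $e$, such that $F_b[w]/(g)$ is a product
of copies of $E_b$ for each $b\in S$.

Choose a very ample line bundle $\cA=\cO_B(\Delta)$ such that the coefficient
of $w^{e-i}$ in $g$ is a section of $\cA^i$ for all $i$. Choose
$a_1,\ldots,a_e\in H^0(\cA)$ with distinct values at each point of $S$. In the
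total space of $\cA$, the equation
$$
\epsilon\,g(w)+(1-\epsilon)\prod_i(w-a_i)=0
$$
defines a family $\cC$, finite and flat over $B\times\bA^1_\epsilon$. The
curve $\cC_1$ is reduced, and $\cC_0$ is a union of $e$ copies of $B$ which
are disjoint over $S$.

\smallskip\noindent
\emph{Step 1: There is a $B$-morphism $\varphi:\cC_1\to\cV$ with
$H^1(\varphi^*T)=0$.}

Let $\tilde C$ be the normalization of $\cC_1$. Let $S'\supset S$ be a finite
set containing the images of the singular points of $\cC_1$, and put
$x_b=\sigma$ for $b\in S'\setminus S$. Let $D$ be the pullback to $\tilde C$
of a multiple of $S'$, so large that $\cO(-D)$ lies in the conductor.

Consider a point of $\tilde C$ over $b\in S'$, with local parameter $u$. Over
$k((u))$ there is a rational curve $f$, possibly constant, with $f(0)=x_b$ and
$f(1)=\sigma$. Write it with forms over $k[[u]]$ and put
$p=f(u^j,u^j+\rho)$. Modulo $\rho$ this represents $\sigma$. Over $K((u))$ it
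represents $f(z)$ with $z\in u^jK[[u]]$, which tends to $x_b$ as $j$ grows.

Apply Corollary~\ref{coro:RS} on each component of $\tilde C$. We obtain a
$B$-morphism $\tilde\varphi:\tilde C\to\cV$ which agrees on $D$ with the
pullbacks of the $x_b$. By Property (3) we may also assume that
$H^1(\tilde\varphi^*T(-D))=0$.

Near a fiber over $S'$, every function pulled back by $\tilde\varphi$ is
congruent modulo the conductor to a function from $B$. Hence $\tilde\varphi$
descends to $\varphi:\cC_1\to\cV$. The direct image of $\tilde\varphi^*T(-D)$
is a subsheaf of $\varphi^*T$ of finite colength, so $H^1(\varphi^*T)=0$.

\smallskip\noindent
\emph{Step 2: Specialization to $\cC_0$.}

By Property (4), the scheme of $B$-morphisms $\cC_\epsilon\to\cV$ dominates
$\bA^1$. Hence there is a $B$-morphism $\psi:\cC_K\to\cV$ over a finite
extension of $k((\epsilon))$, which we write as $K=k((\rho))$.

Let $B'\simeq B$ be the component $w=a_1$ of $\cC_0$. The morphism
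$\cC_R\to B_R$ is \'etale at the generic point of $B'$ and at the points of
$B'$ over $S$. The local ring at the generic point is thus a discrete
valuation ring, and $\psi$ specializes there to some $\sigma'\in X(F)$.

At the point of $B'$ over $b\in S$, the local ring of $\cC_R$ is regular, with
completion $k[[\rho,t]]$. There $\psi$ is represented by a vector $p$ without
common factor. Its reduction modulo $\rho$ is nonzero and represents
$\sigma'$. Over $K((t))$, the point $[p]$ is the germ of $\psi$ at a
$K$-point above $b$ where $\cC_K\to B_K$ is \'etale. It is therefore a
$K[[t]]$-point of $\cV$, so $v([p],x_b)\ge N$. Now apply
Corollary~\ref{coro:RS} to $\sigma'$.
\end{proof}

\section{Proof of the main theorem}

Admissibility is preserved by field extensions. By Lemma~\ref{lemm:const} we
may therefore assume that $k$ is uncountable.

Take $d_0$ and the $\nu_b$ from Proposition~\ref{prop:uniform}, and $d_1$ from
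Section~\ref{sect:order}. Fix a finite nonempty set $S_0$ outside which
$\nu_b=0$, $\cU=\cX$, and any two points of a fiber are joined by a very free
curve of degree at most $d_1$. Put
$$
D_0=\sum_{b\in S_0}(\nu_b+1)b .
$$

\begin{lemm}\label{lemm:initial}
There is a constant $C_1$ with the following property. For every finite
$S\supset S_0$ and all $x'_b\in X(F_b)$, $b\in S$, there is a section $\sigma$
of $\cU$ which agrees with each $x'_b$ modulo $t^{\nu_b+1}$ and satisfies
$$
H^1(B,\sigma^*T(-D_0))=0,\qquad h(\sigma)\le C_1\,\#S.
$$
\end{lemm}

\begin{proof}
By Theorem~\ref{theo:qual} and Property (3), every section of $\cU$ over $D_0$
extends to a section $\sigma_0$ with $H^1(\sigma_0^*T(-D_0))=0$. By Property
(4), those with such an extension of height at most $H$ form an open subset of
the scheme of sections over $D_0$. This scheme is noetherian, so a single
value $H_0$ works for all of them. Choose such a $\sigma_0$ for the given jets
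at $S_0$.

Let $W$ be the blowup of $B\times\bA^1$ at the points $(b,0)$ with
$b\in S\setminus S_0$. The proper transform of $\{b\}\times\bA^1$ meets the
corresponding tooth of the comb $W_0$ at a point $q_b$. Map the handle by
$\sigma_0$. Map the tooth over $b$ by a very free curve of degree at most
$d_1$ in the fiber, taking the node to $\sigma_0(b)$ and $q_b$ to $x'_b(b)$.

The pullback of $T$ to $W_0$, twisted by $-D_0-\sum q_b$, has no $H^1$.
Indeed, this holds on the handle, and it holds on each tooth even after
twisting down by the node. By Property (4), the map deforms to a general fiber
$W_\epsilon=B$, keeping its restriction to $D_0$ and the values $x'_b(b)$. The
resulting section has height at most $H_0+d_1\#S$. The required vanishing
follows by semicontinuity.
\end{proof}

Now let $S$, $x_b$ and $N_b$ be as in Theorem~\ref{theo:main}. We may add
$S_0$ to $S$, with arbitrary $x_b$ and $N_b=0$ at the new places.
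Proposition~\ref{prop:uniform}, applied to each $x_b$, gives $\Phi_b$, $x'_b$,
$m_b$ and a degree $d_b$. Let $\sigma$ be the section given by
Lemma~\ref{lemm:initial} for the points $x'_b$. In the coordinates of (d), it
is given by $y=t^{\nu_b}\eta_b$ with $\eta_b\in t\cO_b^n$. Set
$$
j_b=\lceil N_b/m_b\rceil+\nu_b+1,\qquad
P_b=\Phi_b(\eta+\eta_b;\ t^{j_b},\ t^{j_b}+\rho).
$$
Then
$$
P_b|_{\rho=0}=t^{j_bd_b}\,\Phi_b(\eta+\eta_b;1,1).
$$
By (a) and (d), $P_b$ is a patch for $\sigma$ with lattice
$t^{\nu_b}\sigma^*T$. By (c), its weight satisfies
$$
e_b\le j_bd_b+\nu_b\le cN_b+(\nu_b+2)d_0+\nu_b .
$$

The bundle $\cE=\sigma^*T(-\sum\nu_bb)$ contains $\sigma^*T(-D_0)$ with finite
colength, so $H^1(B,\cE)=0$. Proposition~\ref{prop:patch} gives
$\tau\in X(K(B))$ with
$$
h(\tau)\le c\sum_{b\in S}N_b+\big(C_1+(\nu+2)d_0+\nu\big)\#S,
\qquad \nu=\max_b\nu_b .
$$

It remains to check the jets. Since $t^{j_b}+\rho$ is a unit of $K[[t]]$, the
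point $\tau$ is represented at $b$ by
$$
\Phi_b(\eta_b+\mu_b;\ z,1),\qquad
z=\frac{t^{j_b}}{t^{j_b}+\rho}\in t^{j_b}K[[t]].
$$
Modulo $t^{j_b}$ this vector equals $\Phi_b(\eta_b+\mu_b;0,1)$. By (c) and the
inequality $j_b>\nu_b$, it has an entry of order at most $\nu_b$. By (b), its
minors with $x_b$ have order at least $j_bm_b$. Hence
$$
v(\tau,x_b)\ge j_bm_b-\nu_b\ge N_b .
$$
Lemma~\ref{lemm:const} now gives a section over $k$ with the same bounds.
\qed

\section{Optimality}

In this section $k$ has characteristic zero.

\subsection{Constant families}

\begin{proof}[Proof of Theorem~\ref{theo:sharp}]
The upper bound follows from Theorem~\ref{theo:main}. For the lower bound,
take $b=0$ and fix $m\ge1$ and $y\in Y$. Let $V$ be the scheme of maps
$\bP^1\to Y$ of degree at most $H_b(m+1)$ which equal $y$ on $m[0]$. The
coefficient of $t^m$ defines a morphism $V\to T_yY$. It is surjective, by the
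definition of $H_b(m+1)$.

By generic smoothness on a reduced component of $V$, its differential is
surjective at some $f$. This differential is the evaluation at $0$ of global
sections of $f^*T_Y(-m[0])$. A vector bundle on $\bP^1$ generated by global
sections at one point is globally generated. So $f$ is a curve of order $m$ at
$y$. As $y$ was arbitrary, $H_b(m+1)/m$ is admissible, and
$H_b(m+1)\ge\lambda(Y,L)m$.
\end{proof}

\subsection{Cubic hypersurfaces}

For arbitrary families there is a lower bound of Liouville type.

\begin{lemm}\label{lemm:liouville}
Suppose that a nonzero section $G$ of $L^a$ vanishes to order $q\ge1$ at a
point $s\in X(F)$. Then $H_b(N)\ge(q/a)N-O(1)$ at every place $b$.
\end{lemm}

\begin{proof}
In local coordinates $y$ at $s$ over $F_b$, let $G_q$ be the leading form of
$G$. Choose $\xi\in\cO_b^n$ with $G_q(\xi)\ne0$. There is an integer $\kappa$
such that, for all large $N$, the section $G$ has finite order $qN+O(1)$ at
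every point with $y\equiv t^N\xi$ modulo $t^{N+\kappa}$. If $x\in X(F)$ is
such a point, then $x^*G$ is a nonzero rational section of $x^*\cL^a$ whose
poles are bounded independently of $x$. Hence $a\,h(x)\ge qN-O(1)$.
\end{proof}

A point of a smooth cubic hypersurface is an \emph{Eckardt point} if the
tangent hyperplane section has multiplicity three there. At all other points
the multiplicity is two.

\begin{proof}[Proof of Theorem~\ref{theo:cubic}]
The lower bounds follow from Lemma~\ref{lemm:liouville}, applied to the
tangent hyperplane at a rational Eckardt point in (1), and at any rational
point in (2).

For the upper bounds, put $Y=X_{\bar F}$ and fix $y\in Y$. If the rational
curves of degree $d$ through $y$ cover a dense subset of $Y$, one of them is
very free, by generic smoothness. By Theorem~\ref{theo:main}, it suffices to
find such curves with $d=3$ in general, and with $d=2$ when $n\ge3$ and $y$ is
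not an Eckardt point.

For $d=3$, general linear sections through $y$ reduce us to the case $n=2$.
The lines through $y$ lie in one tritangent plane. The Weyl group acts
transitively on tritangent planes, so there is a blowdown $Y\to\bP^2$ which
contracts none of the three lines in this plane. It is an isomorphism near
$y$. The lines through the image of $y$ give the required twisted cubics.

For $d=2$, choose coordinates with $y=[1:0:\cdots:0]$ in which $Y$ is given by
$$
x_0^2x_1+x_0Q(x_2,\ldots,x_{n+1})+G(x_1,\ldots,x_{n+1})=0.
$$
Here $Q\ne0$, since $y$ is not an Eckardt point. Projection from $y$ defines
the birational involution
$$
\iota=[-x_0x_1-Q:x_1^2:x_1x_2:\cdots:x_1x_{n+1}].
$$
As $n\ge3$, the section $Y\cap\{x_1=0\}$ is an integral cubic, so
$Y\cap\{x_1=Q=0\}$ has codimension two in $Y$. Moreover, $Y$ is covered by
lines. A general line $\ell$ in a covering family is free, and so avoids this
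subset \cite[II.3.7]{Ko}. Thus $\iota|_\ell$ has degree two and sends
$\ell\cap\{x_1=0\}$ to $y$. Since $\iota$ is birational, these curves cover a
dense subset of $Y$.
\end{proof}

\end{document}
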